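\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,mdframed,tikz}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist[enumerate,1]{label=\textnormal{(\roman*)},leftmargin=2.2em,nosep}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\PP}{\textsf{P}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\WW}[1]{\textsf{W[#1]}}
\newcommand{\eps}{\varepsilon}

\title{Tight inapproximability of short circuit walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

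\begin{document}
\maketitle

\begin{abstract}
A monotone circuit walk solves a linear program by improving moves of maximal length along circuit directions. Black, N\"obel, and Steiner proved that the length of a shortest such walk is \NP-hard to approximate within $m^{1-\eps}$, already for polygons with $m$ edges. We remove the $\eps$.

For polygons, and in every fixed dimension, the threshold is exactly linear in the number $m$ of facets. Every factor $m/K$ with constant $K$ is achievable in polynomial time, and no factor $m/k(m)$ with $k$ computable, non-decreasing and unbounded is achievable unless $\FPT=\WW{1}$. Under the exponential time hypothesis, the factor $m^{1-\eps}$ takes time $2^{\Theta(m^\eps\log m)}$.

In unbounded dimension a linear factor is \NP-hard. On combinatorial $d$-cubes with a unique optimum, it is strongly \NP-hard to tell distance $2$ from distance $d-d^\eps$, whereas the factor $d/2$ is achievable. More generally, we show that a hidden two-step shortcut can be planted in any linear program with a unique optimum. This ties the best approximation factor to the worst-case length of monotone circuit walks, whatever that length turns out to be.
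\end{abstract}

\section{Introduction}

Circuit augmentation schemes solve a linear program by a sequence of straight moves through the feasible region~\cite{DHL15}. For a polytope $\{x\in\R^d: Ax\le b\}$ with $m$ facets, the permitted directions are the \emph{circuits}, the nonzero vectors annihilated by $d-1$ linearly independent rows of $A$. Each move has to improve the objective and has to continue until it is stopped by the boundary. The resulting sequence of points is a \emph{monotone circuit walk}. Edge directions are circuits, so the paths of the simplex method are examples. In general, however, a circuit walk may cross the interior and may be much shorter than every path along edges.

Short walks always exist. The circuit diameter conjecture~\cite{BFH15} proposes the bound $m-d$ for walks that need not be monotone, and Natura~\cite{Nat26} recently proved the bound $O(m^2\log m)$, with walks that never worsen the objective. Finding a nearly shortest walk is a different matter. De Loera, Kafer, and Sanit\`a~\cite{DKS22} showed that every factor below $2$ is \NP-hard. Cardinal and Steiner~\cite{CS23} extended this to all constant factors, and to $O(\log m/\log\log m)$ under the exponential time hypothesis (ETH). The strongest bound known to us is due to Black, N\"obel, and Steiner~\cite{BNS25}: for every $\eps>0$ the factor $m^{1-\eps}$ is \NP-hard, even for polygons. For paths along edges, \NP-hardness on simple polytopes was proved in~\cite{BS26,Dor26}, and a gap of $2$ versus $N^{1-\eps}$ was recently obtained for perfect matching polytopes of bipartite graphs on $N$ vertices~\cite{PM26}.

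For polygons, it is also observed in~\cite{BNS25} that the factor $m/K$ is achievable for every constant $K$. This leaves open all factors in between, such as $m/\log m$. In higher dimension the gap between the known bounds is wider, as Natura points out~\cite{Nat26}. We study these gaps for the following problem.

\begin{mdframed}
\textsc{Monotone Circuit Distance}

\noindent\textbf{Input:} A $d$-dimensional polytope $P\subseteq\R^d$ given by $m$ irredundant rational inequalities, a vertex $s$ of $P$, and a vector $c\in\mathbb{Q}^d$.

\noindent\textbf{Task:} Find the least number $\dist(P,s,c)$ of steps in a monotone circuit walk from $s$ to a $c$-maximal point of $P$.
\end{mdframed}
A \emph{$\rho$-approximation} outputs a number between $\dist(P,s,c)$ and $\rho\cdot\dist(P,s,c)$. Our lower bounds therefore also apply to algorithms that output a walk. All of our hard instances have a unique optimum. We write $L$ for the length of the input.

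\subsection*{Our results.}

\paragraph*{The threshold in fixed dimension.} Our first theorem rules out sublinear factors. The case $d=2$ is the setting of~\cite{BNS25}.

\begin{theorem}\label{thm:fixed}
Fix $d\ge2$, and let $k\colon\mathbb{N}\to\mathbb{N}$ be computable, non-decreasing and unbounded, with $k(m)\le m/2$ for all large $m$.
\begin{enumerate}
\item Unless $\FPT=\WW{1}$, there is no polynomial-time $\frac{m}{k(m)}$-approximation for \textsc{Monotone Circuit Distance} in dimension $d$.
\item Suppose also that $k(m)$ is computable in time $\poly(m)$ and that $k(2m)\le2k(m)$ for all large $m$. Under ETH, no such approximation runs in time $(m/k(m))^{\delta k(m)}\poly(L)$. Here $\delta>0$ is an absolute constant.
\end{enumerate}
\end{theorem}

A matching algorithm needs walks of length $O(m)$. For polygons one can follow the edges. In higher dimension we obtain such walks from Natura's method~\cite{Nat26}, by bounding the length of its phases in terms of $d$ and keeping every step strictly improving.\footnote{A $\ast$ marks a statement that is proved in Appendix~\ref{sec:missing}.}

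\begin{theorem}[$\ast$]\label{thm:upper}
For $d\ge2$, a monotone circuit walk of length $O(md\log d)$ from $s$ to a $c$-maximal point can be found in polynomial time. For fixed $d$ and $1\le k\le m$, a walk at most $m/k$ times as long as a shortest one can be found in time $m^{O(k)}\poly(L)$.
\end{theorem}

Applying the two theorems with constant, slowly growing, and polynomial $k$ gives the following.

\begin{corollary}\label{cor:threshold}
Fix $d\ge2$. Every factor $m/K$ with constant $K$ is achievable in polynomial time. Unless $\FPT=\WW{1}$, no factor $m/k(m)$ as in Theorem~\ref{thm:fixed} is achievable. Under ETH, for each rational $\eps\in(0,1)$, the optimal running time for the factor $m^{1-\eps}$ is $2^{\Theta(m^\eps\log m)}\poly(L)$.
\end{corollary}

Theorem~\ref{thm:fixed} assumes more than $\PP\ne\NP$. Some assumption of this kind is needed.

\begin{remark}[$\ast$]\label{rem:needed}
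Fix $d$. If a factor $m^{1-o(1)}$ is \NP-hard in dimension $d$, then every problem in \NP{} can be solved in time $2^{L^{o(1)}}$. If $\FPT=\WW{P}$, then some factor $m/k(m)$ as in Theorem~\ref{thm:fixed} is achievable in polynomial time.
\end{remark}

\paragraph*{A linear factor is \NP-hard.} Once the dimension may grow, $\PP\neq\NP$ suffices. A \emph{combinatorial $d$-cube} is a polytope with the face lattice of $[0,1]^d$. It is simple and has $m=2d$ facets.

\begin{theorem}\label{thm:cube}
For every $\eps>0$ it is \NP-hard to distinguish $\dist(P,s,c)\le2$ from $\dist(P,s,c)\ge d-d^\eps$, even if $P$ is a combinatorial $d$-cube, the optimum is unique, and all input numbers are integers of absolute value at most $2d$. In particular, the factor $(\frac12-\eps)d=(\frac12-\eps)(m-d)$ is strongly \NP-hard.
\end{theorem}

For linear programs in general, and for simple polytopes, this raises the \NP-hard factor from $m^{1-\eps}$ to $\Omega(m)$. It also avoids the exponentially large numbers used in~\cite{BNS25}. The constant $\frac12$ is optimal.

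\begin{remark}[$\ast$]\label{rem:cube}
On combinatorial $d$-cubes with $d\ge2$ and a unique optimum, there is a polynomial-time $d/2$-approximation.
\end{remark}

\paragraph*{Intermediate dimensions.} The next theorem shows that the algorithms of Corollary~\ref{cor:threshold} depend on the dimension being bounded.

\begin{theorem}\label{thm:between}
Let $\eps>0$. Distinguishing $\dist(P,s,c)\le2$ from $\dist(P,s,c)\ge(\frac12-\eps)m$ is
\begin{enumerate}
\item \NP-hard for simple polytopes of dimension at most $m^\eps$, and
\item \WW{1}-hard when parameterized by the dimension.
\end{enumerate}
\end{theorem}

\paragraph*{Approximation versus diameter.} If walks of length $D(m)\ge 2$ can always be found efficiently, then the proof of Remark~\ref{rem:cube} gives the factor $D(m)/2$ for instances with a unique optimum. Our last theorem is a converse: a good approximation factor implies a correspondingly good bound on the distance itself. Let $\Delta_a(j)$ be the largest distance among instances with a unique optimum, at most $j$ facets, and encoding length at most $j^a$.

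\begin{theorem}\label{thm:diameter}
Assume $\NP\not\subseteq\PP/\mathsf{poly}$. If there is a polynomial-time $\rho(m)$-approximation for instances with a unique optimum, with $\rho$ non-decreasing, then for all $a,\eps>0$ there are infinitely many $j$ with
\[
\Delta_a(j)<2\rho\bigl(j+\lceil j^\eps\rceil\bigr).
\]
\end{theorem}

\paragraph*{Organization.} Section~\ref{sec:overview} states four constructions, derives the lower bounds from them, and explains the ideas behind them. Section~\ref{sec:formal} carries out the constructions. Section~\ref{sec:conclusion} describes what remains open.

\section{Overview of the proof}\label{sec:overview}

We first fix the terminology. We regard the rows of a constraint matrix as linear forms.

\begin{definition}
Let $P=\{x\in\R^d:Ax\le b\}$ be a $d$-dimensional polytope. A vector $g\ne0$ is a \emph{circuit} of $P$ if the rows of $A$ vanishing at $g$ have rank $d-1$. A \emph{circuit step} leads from $x\in P$ to $x+\alpha g$, where $g$ is a circuit and $\alpha=\max\{\alpha':x+\alpha'g\in P\}$ is positive. A sequence of circuit steps is a \emph{circuit walk}. It is \emph{monotone} for $c$ if each step strictly increases $c^\top x$.
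\end{definition}

We say that $g'$ \emph{respects} $g$ if every row vanishing at $g$ also vanishes at $g'$. The following is a restatement of the definition.

\begin{observation}\label{obs:respect}
A vector $g\neq0$ is a circuit if and only if only multiples of $g$ respect $g$.
\end{observation}

In particular, the circuits of a polygon are its edge directions. A circuit $(g_1,g_2)$ of a product of two polytopes is respected by $(g_1,0)$, so it is a circuit of one factor padded with zeros.

Two of our constructions start from the following promise problem, a variant of the one used in~\cite{BNS25}.

\begin{mdframed}
\textsc{Rigid Subset Sum}

\noindent\textbf{Input:} Positive integers $S$ and $\kappa$, and distinct positive integers $a_1,\dots,a_n\le S$.

\noindent\textbf{Yes:} Some $\kappa$ distinct numbers $a_i$ have sum $S$.

\noindent\textbf{No:} No multiset of numbers $a_i$, of any size, has sum $S$.
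\end{mdframed}

\begin{lemma}[$\ast$]\label{lem:rigid}
Given sets $A_1,\dots,A_\kappa\subseteq\{0,\dots,S_0\}$, one can construct in polynomial time an instance of \textsc{Rigid Subset Sum} with the same $\kappa$ and with $n=\sum_i|A_i|$. It is a yes-instance if $S_0\in A_1+\dots+A_\kappa$ and a no-instance otherwise. Moreover, \textsc{Rigid Subset Sum} is \WW{1}-hard with parameter $\kappa\ge 3$.
\end{lemma}

The first construction is a simplified version of the polygon of Black, N\"obel, and Steiner. Their reduction produces a gap of the same kind and could be used in its place. What is new in Theorem~\ref{thm:fixed} is the choice of starting problems and parameters. We include our version because its analysis is short.

\begin{theorem}\label{thm:polygon}
Given an instance of \textsc{Rigid Subset Sum} and an integer $\ell\ge1$ in unary, one can construct in polynomial time an instance $(P,s,c)$ with a unique optimum, where $P$ is a polygon with $2\ell+2n+4$ edges, such that
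\begin{enumerate}
\item $\dist(P,s,c)\le\kappa+1$ for a yes-instance, and
\item $\dist(P,s,c)>\ell$ for a no-instance.
\end{enumerate}
\end{theorem}

The results in growing dimension rest on the following notion. We write $e_x$ for the unit vector of a coordinate $x$.

\begin{definition}
A \emph{lock} is a full-dimensional polytope $R\subseteq\R^n_{\ge0}$ with two distinguished coordinates $w$ and $\tau$, such that $0,e_w\in R$ and $w\le1$ on $R$. The lock is
\begin{enumerate}
\item \emph{open} if there is a point $r\in R$ with $r_w=r_\tau=1$ such that $r$ and $r-e_w$ are circuits of $R$;
\item \emph{closed} if no circuit $g$ of $R$ has both $g_w>0$ and $g_\tau>0$.
\end{enumerate}
Its \emph{spread} is the maximum of $\|g\|_1$ over all circuits $g$ with $g_\tau=1$.
\end{definition}

Attaching a lock to a linear program creates a shortcut that can be used only if the lock is open.

\begin{theorem}\label{thm:plant}
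Given a lock $R$ and an instance $(Q,s_0,c_0)$ with a unique optimum, one can construct in polynomial time an instance $(P,s,c)$ with a unique optimum, where $P$ is combinatorially equivalent to $R\times Q$, such that
\begin{enumerate}
\item $\dist(P,s,c)\le2$ if $R$ is open, and
\item $\dist(P,s,c)\ge\dist(Q,s_0,c_0)+1$ if $R$ is closed.
\end{enumerate}
If $(Q,s_0,c_0)=([0,1]^D,\mathbf1,-\mathbf1)$ and an integer bound $\Lambda$ on the spread is given, then $P$ is described by the inequalities of $R$ together with $0\le q_j\le1+\tau$ for $j\le D$. In this case $s$ is a $0/1$ vector and $c$ is integral with $\|c\|_\infty\le2\Lambda+1$.
\end{theorem}

We need two families of locks for which it is hard to tell open from closed. Recall that \textsc{Max-Cut} asks whether a graph has a cut with at least $K$ edges, and is \NP-hard~\cite{GJS76}.

\begin{lemma}\label{lem:cutlock}
From an instance of \textsc{Max-Cut} one can construct in polynomial time a lock that is open for a yes-instance and closed for a no-instance. It is a combinatorial cube of some dimension $n$, it has spread at most $n$, and its description consists of integers of absolute value at most $2n$.
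\end{lemma}

\begin{lemma}\label{lem:sumlock}
From an instance of \textsc{Rigid Subset Sum} with $\kappa\ge3$ one can construct in polynomial time a lock that is open for a yes-instance and closed for a no-instance. It has dimension $\kappa+2$ and at most $n+2\kappa+4$ facets.
\end{lemma}

Assuming these statements, we now prove the lower bounds from the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Take the product of the polygon from Theorem~\ref{thm:polygon} with $[0,1]^{d-2}$. Start with the new coordinates equal to zero, and give them objective coefficient $-1$. By the description of the circuits of a product, no monotone walk changes these coordinates. Hence the distance is unchanged, and the number of facets is $m=2(\ell+n+d)$.

(i) Given an instance of \textsc{Rigid Subset Sum}, compute the least $m_0$ with $k(m_0)\ge4(\kappa+1)$. It depends only on $\kappa$. Put $\ell=\max\{m_0,n+d\}$, so that $m_0\le m\le4\ell$. On a yes-instance the approximation returns at most $(\kappa+1)m/k(m)\le m/4\le\ell$. On a no-instance it returns more than $\ell$. This is a fixed-parameter algorithm, so $\FPT=\WW{1}$ by Lemma~\ref{lem:rigid}.

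(ii) Under ETH there is $\delta_0>0$ such that \textsc{Subset Sum} with $\nu$ positive numbers of $O(\nu)$ bits cannot be solved in time $O(2^{\delta_0\nu})$. This follows from the sparsification lemma~\cite{IPZ01} and the textbook reduction from 3-SAT; see~\cite{EKMR17}. Consider such an instance with $\nu$ large.

Fix a constant $m_1\ge8d$ with $k(m_1)\ge8$, beyond which the assumptions on $k$ hold. For $m\ge m_1$ write
\[
k=k(m),\qquad \kappa=\lfloor k/8\rfloor\ge1,\qquad b=\lfloor\log_2(m/k)\rfloor\ge1 .
\]
Let $m\ge m_1$ be the least power of two with $\kappa b\ge\nu$. Since $\nu$ is large, $m/2\ge m_1$, and the values $k',\kappa',b'$ belonging to $m/2$ satisfy $\kappa'b'<\nu$. We have $k\le2k'\le32\kappa'$ and $\log_2(m/k)\le b'+2\le3b'$. Thus
\begin{equation}\label{eq:size}
k\log_2(m/k)\le96\nu .
\end{equation}
Since $k\to\infty$ as $\nu\to\infty$, this also gives $\log_2m=\log_2k+\log_2(m/k)=o(\nu)$.

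As in the standard reduction to $k$-SUM (see~\cite{ABHS}), split the numbers into $\kappa$ groups of size at most $b$. Let $A_i$ be the set of subset sums of the $i$-th group that do not exceed the target. Lemma~\ref{lem:rigid} gives an equivalent instance with $n\le\kappa2^b\le m/8$. Put $\ell=m/2-n-d\ge m/4$, so that the polytope has exactly $m$ facets. Because $\kappa+1\le k/4$, the approximation returns at most $m/4\le\ell$ on a yes-instance. It returns more than $\ell$ on a no-instance. The reduction takes time $\poly(m,\nu)=2^{o(\nu)}$. With $\delta=\delta_0/100$, inequality~\eqref{eq:size} bounds the total time by $2^{0.96\delta_0\nu+o(\nu)}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Apply Theorem~\ref{thm:plant} to the lock of Lemma~\ref{lem:cutlock}, of dimension $n$, and to $([0,1]^D,\mathbf1,-\mathbf1)$ with $D=n^{\lceil1/\eps\rceil}$. The result is a combinatorial cube of dimension $d=n+D$. All its numbers have absolute value at most $2n+1\le2d$. The circuits of $[0,1]^D$ are the coordinate directions, so the distance in that cube is $D$. Hence the distance in $P$ is at most $2$ for a yes-instance, and at least $D+1>d-d^\eps$ for a no-instance.
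\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:between}]
Theorem~\ref{thm:polygon} with $n=1$, $a_1=2$, $S=3$ gives a polygon $Q$ with $2\ell+6$ edges and distance more than $\ell$. Attach a lock $R$ with $m_R$ facets by Theorem~\ref{thm:plant}. The result has dimension $\dim R+2$ and $m=m_R+2\ell+6$ facets. If $\ell\ge(m_R+6)/\eps$, then $\ell\ge(\frac12-\eps)m$.

For (i), use Lemma~\ref{lem:cutlock} and take in addition $\ell\ge(\dim R+2)^{1/\eps}$. The polytope is simple because both factors are. For (ii), use Lemmas~\ref{lem:rigid} and~\ref{lem:sumlock}. The dimension is then $\kappa+4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diameter}]
Suppose the inequality fails for all large $j$, and let $Q_j$ be an instance attaining $\Delta_a(j)$. For \textsc{Max-Cut} inputs of a given length, choose a polynomially bounded $j$ such that all their locks from Lemma~\ref{lem:cutlock} have at most $j^\eps$ facets. Take $Q_j$ and $\Delta_a(j)$ as advice, and attach the lock to $Q_j$. The result has $m\le j+\lceil j^\eps\rceil$ facets. The approximation returns at most $2\rho(m)\le\Delta_a(j)$ on a yes-instance, and more than $\Delta_a(j)$ on a no-instance. Thus \textsc{Max-Cut} lies in $\PP/\mathsf{poly}$.
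\end{proof}

\subsection{Overview of the reductions}

The polygon follows the plan of~\cite{BNS25}; see Figure~\ref{fig:polygon}. Its floor supplies one slope for each number $a_i$, and a walk adds up these numbers while it crosses between two vertical walls. From the correct height, one further step reaches the top vertex. From any other height the walk lands on the roof at some distance from the top. It then has to follow $\ell$ roof edges one after another.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\draw[thick] (-2,0)--(-1.4,-0.5)--(-0.7,-0.8)--(0,-0.9)--(0.7,-0.8)--(1.4,-0.5)--(2,0)
--(2,3.2)--(0.8,3.6)--(0.3,3.7)--(0,3.72)--(-0.3,3.7)--(-0.8,3.6)--(-2,3.2)--cycle;
\draw[very thick,red,-stealth] (-2,0)--(2,0.9)--(-2,2.1)--(0,3.72);
\node[left] at (-2,0) {$s$};
\node[above] at (0,3.72) {$t$};
\node[right] at (2,1.7) {wall};
\node[right] at (1.6,-0.7) {floor (steep slopes)};
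\node[right] at (1.6,3.7) {roof (flat slopes)};
\end{tikzpicture}
\caption{The polygon of Theorem~\ref{thm:polygon} and a short walk for a yes-instance. The drawing is not to scale.}\label{fig:polygon}
\end{figure}

For Theorem~\ref{thm:plant}, put the optimum of $Q$ at the origin, and place the dilated copy $(1+\tau)Q$ above each point of $R$. This is a deformed product in the spirit of Amenta and Ziegler~\cite{AZ99}. When $\tau$ decreases, the copy of $s_0$ moves straight towards the origin. A step that lowers $\tau$ from $1$ to $0$ can therefore carry the point $s_0$ all the way to the optimum. To use this step, a walk must first raise $\tau$. The objective charges heavily for $\tau$ and pays even more for $w$. Raising $\tau$ is then an improvement only along a circuit that also raises $w$, and a closed lock has no such circuit.

The locks exploit the hardness of optimizing over circuits, which was first established in a different form in~\cite{DKS22}. In Lemma~\ref{lem:cutlock} each coordinate of a circuit chooses between its two facets, and these choices describe a cut. In Lemma~\ref{lem:sumlock} a circuit is a polynomial with prescribed roots, and its two leading coefficients reveal the sum of the roots. This way of encoding sums is borrowed from Erickson's work on affine degeneracy~\cite{Eri99}.

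\section{Formal construction and proofs}\label{sec:formal}

We begin with the polygon.

\begin{proof}[Proof of Theorem~\ref{thm:polygon}]
Put $\omega=4S+1$, $H=8S+1$ and $\eta=1/(2\omega)$. We call $2a_1,\dots,2a_n,\omega$ the \emph{steep} slopes, and $\lambda_i=(16\ell)^{-i}$ for $1\le i\le\ell$ the \emph{flat} slopes. Let $x_0=1$, $x_\ell=0$, and $x_i=\eta4^{-i}$ for $0<i<\ell$.

We define two continuous piecewise linear functions on $[0,1]$. The function $f$ has $f(0)=0$ and slope $\lambda_i$ on $[x_i,x_{i-1}]$. The function $\varphi$ has $\varphi(1)=0$ and takes the steep slopes, in increasing order, on $n+1$ intervals of equal length. Both functions are convex and increasing. Set
\[
P=\{(x,y): |x|\le1,\ \varphi(|x|)\le y\le H-f(|x|)\},\qquad s=(-1,0),\qquad c=(0,1).
\]
The boundary consists of a floor with $2n+2$ edges, two vertical walls, and a roof with $2\ell$ edges. We count the upper ends of the walls as part of the roof. The unique optimum is $t=(0,H)$, and the roof lies at heights between $H-\frac1{16}$ and $H$. Each inequality has $O(\ell\log(2\ell)+\log S)$ bits. Up to positive scaling, the improving circuits are $(0,1)$ and the vectors $(\pm1,\sigma)$ with $\sigma$ steep or flat. After its first step a monotone walk from $s$ has positive height, so it never returns to the floor.

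A step of slope $2a_i$ from wall to wall gains height $4a_i$. For a yes-instance, $\kappa$ such steps lead to a wall at height $4S$. One step of slope $\omega$ then reaches $t$, because $4S+\omega=H$. This proves (i).

For (ii), suppose that a monotone walk with at most $\ell$ steps reaches $t$ in a no-instance.

\smallskip\noindent\textbf{Arrival on the roof.} Let $p=(p_x,p_y)$ be the first point of the walk on the roof, and let $p'$ be its predecessor. We claim that $|p_x|\ge\eta$.

A vertical step along a wall ends on the roof, so all steps up to $p'$ go from one wall to the other. None of them has slope $\omega$, since $2\omega>H$. Each flat one gains at most $1/(8\ell)$. Thus $p'$ has height $4\Sigma+e$, where $\Sigma$ is the sum of a multiset of numbers $a_i$ and $0\le e\le\frac18$. Since $H$ is odd, $4\Sigma\le H-1$.

If the step from $p'$ to $p$ is vertical, then $|p_x|=1$. It cannot be flat, as it would then end at height at most $H-\frac34$. So suppose that it has a steep slope $\sigma$. Its line meets $x=0$ at height $4\Sigma+\sigma+e$. The integer $4\Sigma+\sigma$ is not $H$: equality would force $\sigma=\omega$ by parity, and then $\Sigma=S$. Hence the line meets $x=0$ at distance at least $\frac78$ from $t$. As $|p_y-H|\le\frac1{16}$, we get $\sigma|p_x|\ge\frac78-\frac1{16}>\frac12$. The claim follows from $\sigma\le\omega$.

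\smallskip\noindent\textbf{Moving on the roof.} From $p$ on, the walk stays on the roof and $|x|$ decreases. Suppose that it is at a point with $|x|=r$, where
\begin{equation}\label{eq:stage}
\eta4^{-(i-1)}\le r\le x_{i-1}.
\end{equation}
This holds at $p$ with $i=1$, and it implies $r/2>x_i$.

A roof point with $x_i<|x|\le x_{i-1}$ lies on an edge of absolute slope $\lambda_i$. The only feasible improving circuits there point towards the axis $x=0$ and have slope $\lambda_j$ with $j\ge i$. A step with $j>i$ covers a horizontal distance of at most $2r$, so it gains at most $2r\lambda_{i+1}$ in height. All such steps together gain at most $2\ell r\lambda_{i+1}=r\lambda_i/8$. Reaching $|x|\le r/2$ requires a gain of at least $r\lambda_i/2$. So these steps keep $|x|>r/2>x_i$, and the walk must eventually take a step with $j=i$. That step follows the edge and ends at $|x|=x_i$. If $i<\ell$, then~\eqref{eq:stage} now holds for $i+1$.

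By induction, the walk takes a step of slope $\lambda_i$ after $p$ for each $i=1,\dots,\ell$. Together with the step into $p$, these are more than $\ell$ steps, a contradiction.
\end{proof}

Next we attach a lock to an arbitrary instance.

\begin{proof}[Proof of Theorem~\ref{thm:plant}]
Translate $Q=\{q\in\R^{d_0}:Bq\le\beta\}$ so that its optimum is $0$. Then $\beta\ge0$. With $R\subseteq\R^n$, define
\[
P=\{(r,q): r\in R,\ Bq\le(1+r_\tau)\beta\}.
\]
The map $(r,q)\mapsto(r,(1+r_\tau)q)$ is a bijection from $R\times Q$ to $P$ that preserves the set of tight inequalities. Hence the two polytopes are combinatorially equivalent, and the description of $P$ is irredundant. Its rows are the rows of $R$ and the forms $B_iq-\beta_ir_\tau$.

Call $q$ a \emph{basic solution} if the rows $B_i$ with $B_iq=\beta_i$ have rank $d_0$. It need not be feasible. Let $\Lambda$ be an integer upper bound on the spread of $R$, and let $\Gamma\ge0$ be an integer upper bound on $c_0^\top q$ over all basic solutions. Cramer's rule provides such bounds with polynomially many bits. Put $M=\Lambda+\Gamma+1$, $s=(0,s_0)$, and
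\[
c^\top(r,q)=(M+\Lambda)\,r_w-M\,r_\tau-\sum_{i\ne w,\tau}r_i+c_0^\top q .
\]
Then $s$ is a vertex of $P$. On $P$ we have $r\ge0$, $r_w\le1$, and $c_0^\top q\le0$, with equality in the last case only for $q=0$. So $t=(e_w,0)$ is the unique optimum. For $([0,1]^D,\mathbf1,-\mathbf1)$ the basic solutions are the vertices and we may take $\Gamma=0$. This gives the last assertion of the theorem.

\smallskip\noindent\textbf{Case 1: $R$ is open.} Let $r$ be the point from the definition. We claim that
\[
s=(0,s_0)\ \longrightarrow\ (r,s_0)\ \longrightarrow\ (e_w,0)=t
\]
is a monotone circuit walk. The middle point lies in $P$, because $Q\subseteq2Q$.

The first direction is $(r,0)$. It is annihilated by $n-1$ independent rows of $R$, and by the forms $B_iq$ with $\beta_i=0$. The latter have rank $d_0$, since $0$ is a vertex of $Q$. So $(r,0)$ is a circuit. The step is maximal because it ends at $r_w=1$. It improves the objective by at least $(M+\Lambda)-M-(\Lambda-2)>0$.

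The second direction is $-(r-e_w,s_0)$. It is annihilated by $n-1$ independent rows of $R$. Since $r_\tau=1$, it is also annihilated by $B_iq-\beta_ir_\tau$ for every $i$ with $B_is_0=\beta_i$, and these rows $B_i$ have rank $d_0$. So it is a circuit too. The step is improving and maximal because it ends at the unique optimum.

\smallskip\noindent\textbf{Case 2: $R$ is closed.} We first show that no improving circuit raises $\tau$. Let $g=(r,q)$ be a circuit of $P$ with $r_\tau=1$. If $r'$ respects $r$ in $R$, then $(r',r'_\tau q)$ respects $g$. By Observation~\ref{obs:respect}, $r$ is therefore a circuit of $R$. Hence $\|r\|_1\le\Lambda$, and $r_w\le0$ because $R$ is closed. If $B_iq'=0$ for all $i$ with $B_iq=\beta_i$, then $(0,q')$ respects $g$, which forces $q'=0$. Hence $q$ is a basic solution. Altogether,
\[
c^\top g\le-M+\Lambda+\Gamma<0 .
\]

A monotone walk from $s$ starts with $\tau=0$. It cannot raise $\tau$, and $\tau\ge0$ on $P$. So it stays in the face $\{r\in R:r_\tau=0\}\times Q$, and it uses only circuits $g=(r,q)$ with $r_\tau=0$. Such a circuit is respected by $(0,q)$, so $r=0$ or $q=0$. If $r=0$, then $q$ is a circuit of $Q$, since $(0,q')$ respects $g$ whenever $q'$ respects $q$. The steps with $r=0$ thus form a monotone circuit walk in $Q$ from $s_0$ to $0$. At least one further step is needed to change $w$. This proves (ii).
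\end{proof}

It remains to build the two locks. For brevity, we use the name of a coordinate also for its value in the vector under discussion.

\begin{proof}[Proof of Lemma~\ref{lem:cutlock}]
Replace each edge of the graph by two opposite arcs, and call the resulting digraph $(V,E)$. We may assume $1\le K\le|E|$. A cut with at least $K$ edges exists if and only if some $z\in\{0,1\}^V$ has $z_a-z_b=1$ for at least $K$ arcs $(a,b)$.

We use the $n=|V|+|E|+3$ coordinates $w$, $h$, $(z_v)_{v\in V}$, $(u_{ab})_{(a,b)\in E}$ and $\tau$. With $\psi=\sum_{(a,b)\in E}u_{ab}-(K-1)h$, let $R$ be given by
\begin{gather*}
0\le w\le1,\qquad 0\le h\le1+w,\qquad 0\le z_v\le1+h,\\
0\le u_{ab}\le4+z_a-z_b,\qquad 0\le\tau\le2K+\psi .
\end{gather*}
Each upper bound is an affine function of the preceding coordinates. It is positive whenever the preceding inequalities hold, since these give $h\le2$ and $z_v\le3$. So $R$ is a combinatorial $n$-cube. It is clearly a lock, and its coefficients are as claimed. Up to sign, its rows are
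\[
w;\qquad h,\ h-w;\qquad z_v,\ z_v-h;\qquad u_{ab},\ u_{ab}-z_a+z_b;\qquad \tau,\ \tau-\psi .
\]

For a yes-instance, choose $z\in\{0,1\}^V$ and a set of exactly $K$ arcs with $z_a-z_b=1$. Let $u$ be the indicator vector of this set, and put $w=h=\tau=1$. This is a point $r\in R$ with $\psi=1$. At both $r$ and $r-e_w$, one of the two rows of each coordinate $z_v$, $u_{ab}$, $\tau$ vanishes. In addition, $h-w$ vanishes at $r$, and $w$ vanishes at $r-e_w$. In both cases we have $n-1$ independent rows, so $R$ is open.

Now consider, for any instance, a circuit $g$ with $\tau\neq0$. We distinguish three cases, and use Observation~\ref{obs:respect} in each.
\begin{enumerate}
\item If $\tau\ne\psi$, then $e_\tau$ respects $g$. So $g$ is a multiple of $e_\tau$.
\item If $\tau=\psi$ and $u_{ab}\notin\{0,z_a-z_b\}$ for some arc, then $e_{u_{ab}}+e_\tau$ respects $g$. So $g$ is a multiple of this vector.
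\item Otherwise $(w,h,z)\ne0$, since $\tau\ne0$. Pick a value $\lambda\ne0$ occurring in $(w,h,z)$, and let $(w',h',z')$ be the indicator vector of the entries equal to $\lambda$. Put $u'_{ab}=0$ if $u_{ab}=0$, and $u'_{ab}=z'_a-z'_b$ otherwise. Let $\tau'$ be the value of $\psi$ at these entries. Zero entries and equalities among $w,h,z$ are inherited by $w',h',z'$, so the resulting vector $g'$ respects $g$. Hence $g=\lambda g'$.
\end{enumerate}
In every case, $g$ is a multiple of an integer vector whose entries other than $\tau$ lie in $\{0,\pm1\}$. Scaling to $\tau=1$ shows that the spread is at most $n$.

Finally, suppose that $g$ has $w>0$ and $\tau>0$. Then we are in case (iii), with $\lambda=w>0$. We must have $h=w$, for otherwise $e_w$ would respect $g$. So $h'=1$ and $0<\tau'=\sum u'_{ab}-(K-1)$. It follows that at least $K$ arcs have $z'_a-z'_b=1$. Thus $R$ is closed for a no-instance.
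\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sumlock}]
A point of our space is a pair $(w,p)$, where $w\in\R$ and $p=p_\kappa X^\kappa+\dots+p_0$ is a real polynomial. Define
\[
h=-p_{\kappa-1}-(S-1)p_\kappa,\qquad \tau=p_{\kappa-1}+(S+1)p_\kappa .
\]
If $p$ has degree $\kappa$ and its roots have sum $\Sigma$, then
\begin{equation}\label{eq:window}
h=p_\kappa(\Sigma-S+1),\qquad \tau=p_\kappa(S+1-\Sigma).
\end{equation}
Put $y_j=S+j$ for $1\le j\le\kappa-1$. If $h$, $\tau$ and all $p(y_j)$ vanish, then $p$ has degree at most $\kappa-2$ and has $\kappa-1$ roots, so $p=0$. We may therefore use $w,h,\tau,p(y_1),\dots,p(y_{\kappa-1})$ as coordinates.

Let $U_0=(S+\kappa)^\kappa$. By linear algebra, compute an integer $C>0$ such that $|p(a_i)|<C$ for all $i$ whenever all coordinates have absolute value at most $U_0$. Put $U=C+2S(S+\kappa)+U_0$, and let $R$ be given by
\[
0\le w\le1,\quad 0\le h\le1+w,\quad 0\le\tau\le2,\quad 0\le p(y_j)\le U,\quad p(a_i)\le C+a_i^2 .
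\]
This is a lock of dimension $\kappa+2$, described by $n+2\kappa+4$ inequalities with polynomially many bits.

We check irredundancy. Take $w=0$ and $p=C+\frac12+2a_iX-a_i^2$. Then $h=\tau=0$ because $\kappa\ge3$, and $0\le p(y_j)\le U$. Moreover, $p(a_l)=C+a_l^2+\frac12-(a_l-a_i)^2$ for every $l$. So this point violates the inequality for $a_i$ and no other. Each lower bound, and each upper bound on $w$, $h$ or $\tau$, is the only inequality violated by some point with coordinates of absolute value at most $3$. Only the inequalities $p(y_j)\le U$ may be redundant, and we delete redundant ones in turn by linear programming. Up to sign, the rows of $R$ are $w$, $h$, $h-w$, $\tau$, and the evaluations at the points $a_i$ and $y_j$.

Suppose that $\kappa$ distinct numbers $a_i$, $i\in I$, have sum $S$. Let $p=\prod_{i\in I}(X-a_i)$ and $r=(1,p)$. Then $h=\tau=1$ by~\eqref{eq:window}, and $0<p(y_j)\le U_0$. So $r\in R$. The $\kappa$ evaluations at the roots vanish at both $r$ and $r-e_w$. Together with $h-w$ and with $w$, respectively, they form $\kappa+1$ independent rows. Thus $R$ is open.

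Conversely, let $g=(w,p)$ be a circuit with $w>0$ and $\tau>0$. Then $h=w$, for otherwise $e_w$ would respect $g$. The rows vanishing at $g$ are therefore $h-w$ and some evaluations, and they have rank $\kappa+1$. So $p$ has $\kappa$ distinct roots among the $a_i$ and $y_j$. Also $p_\kappa=(h+\tau)/2>0$. By~\eqref{eq:window}, the integer $\Sigma$ lies strictly between $S-1$ and $S+1$, so $\Sigma=S$. All roots are positive and $y_j>S$, so every root is one of the $a_i$. Thus $R$ is closed for a no-instance.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Strong \NP-hardness, as in Theorem~\ref{thm:cube}, should not be expected in fixed dimension. This follows from the known analysis of the greatest-improvement rule~\cite{DHL15,DKS22}. Each step of that rule shrinks the optimality gap by a factor $1-1/d$. For integer data of absolute value at most $N\ge2$, the walk is thus better than all non-optimal vertices after $O(\log N)$ steps. At most $d$ further steps, each inside the smallest face containing the current point, then reach an optimum. So enumeration solves the problem in time $m^{O(\log N)}\poly(L)$.

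Two gaps remain. In unbounded dimension, the best factor lies between $\Omega(m)$ and $O(md\log d)$. Theorem~\ref{thm:diameter} links this gap to the open problem of determining the worst-case length of monotone circuit walks. In fixed dimension, the running times in Theorems~\ref{thm:fixed} and~\ref{thm:upper} match up to a constant in the exponent only when $k\le m^{1-\eps}$. For the exact problem on polygons they give $2^{\Omega(m)}$ and $2^{O(m\log m)}$. We expect the upper bound to be the truth, but we have not been able to prove this.

\begin{conjecture}
Under ETH, \textsc{Monotone Circuit Distance} on polygons with $m$ edges cannot be solved in time $2^{o(m\log m)}\poly(L)$.
\end{conjecture}

\appendix
\section{Missing proofs}\label{sec:missing}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The trapped indices and the two kinds of steps below are those of Natura~\cite{Nat26}. We use the standard conformal decomposition (see~\cite[Section~2]{Nat26}): every vector $v\ne0$ can be written, in polynomial time, as a sum of at most $d$ circuits $g$ such that each $A_ig$ lies between $0$ and $A_iv$.

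Compute an optimal vertex $t$ and a basic optimal dual solution. This gives $c^\top=\sum_{i\in N}y_iA_i$ with $y_i>0$ and $|N|\le d$. Write $\sigma_i(x)=b_i-A_ix$ and $\sigma_i^*=\sigma_i(t)$. Then $\sigma^*_i=0$ for $i\in N$, and $c^\top(t-x)=\sum_{i\in N}y_i\sigma_i(x)$.

Call an index $i$ \emph{trapped} at $x$ if $\sigma_i(x)\le d\sigma_i^*$. A point at which all of $N$ is trapped is optimal. We proceed in phases. A phase starts at a non-optimal point $x^0$, with trapped set $T$, and ends as soon as an index outside $T$ becomes trapped. We show that $T$ stays trapped and that the phase has $O(d\log d)$ steps. There are then at most $m$ phases. Put
\[
\Phi(x)=\sum_{i\in N\setminus T}\frac{\sigma_i(x)}{\sigma_i(x^0)},\qquad \lambda=\frac1{4d^2},\qquad\theta=\frac{\lambda}{2d}.
\]
The affine function $\Phi$ is non-negative on $P$, with $\Phi(t)=0$ and $\Phi(x^0)\le d$.

\smallskip\noindent\textbf{Shrinking steps.} While $\Phi(x)>\theta$, decompose $t-x$ and take a circuit $g$ with $\Phi(x+g)\le(1-1/d)\Phi(x)$. The maximal step length $\alpha$ is at least $1$ by conformality, and at most $d$ because $\Phi\ge0$. No slack in $N$ increases and at least one decreases, so the step is improving. Let $i\in T$. If $\sigma_i(x)\ge\sigma_i^*$, this slack does not increase. Otherwise it ends at most at $\sigma_i(x)+d(\sigma_i^*-\sigma_i(x))\le d\sigma_i^*$. So $T$ stays trapped. After $O(d\log d)$ steps the phase has ended or $\Phi(x)\le\theta$.

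\smallskip\noindent\textbf{Elimination step.} In the latter case, let $\mu\in(0,\theta]$ be the largest summand of $\Phi(x)$, and let $j$ be its index. Put $v=\mu(x-x^0)+\lambda(t-x)$. Adding $v$ changes the $i$-th slack by
\[
\delta_i=\mu\bigl(\sigma_i(x)-\sigma_i(x^0)\bigr)+\lambda\bigl(\sigma_i^*-\sigma_i(x)\bigr).
\]
Thus $\delta_i\le0$ for $i\in N$, and $\delta_j=-(1-\mu+\lambda)\sigma_j(x)\le-\sigma_j(x)$. Decompose $v$ and take a circuit $g$ that lowers the $j$-th slack by at least $\sigma_j(x)/d$. It is improving, and its maximal step length $\alpha$ is at most $d$.

Let $i\in T$. The first term of $\delta_i$ has absolute value at most $\mu d\sigma_i^*\le\lambda\sigma_i^*/2$. Hence $|\delta_i|\le\lambda d\sigma_i^*$, and the step changes this slack by at most $\sigma_i^*/4$. Moreover, the slack can decrease along $g$ only if $\sigma_i(x)>\sigma_i^*/2$, and then it stays positive. It can increase only if $\sigma_i(x)<3\sigma_i^*/2$, and then it stays below $2\sigma_i^*\le d\sigma_i^*$. So $i$ remains trapped and does not stop the step. The step is therefore stopped by an index outside $T$. That index has positive slack at $x$, so $\alpha>0$. It has slack zero afterwards, so it becomes trapped and the phase ends.

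\smallskip
Each point of a circuit walk is the image of its predecessor under an affine map that is determined by a circuit and a facet. These maps have polynomial encoding length, so all numbers stay of polynomial length. This proves the first assertion.

For fixed $d$, the walk has length at most $C_dm$ for an integer constant $C_d$, and there are at most $2m^{d-1}$ circuits up to positive scaling. Enumerate all walks of length at most $C_dk$ in time $m^{O(k)}\poly(L)$. If one of them is monotone and reaches an optimum, return a shortest such walk. Otherwise the distance exceeds $C_dk$, and the walk constructed above is within the factor $m/k$.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:needed}]
For $k=m^{o(1)}$, the algorithm of Theorem~\ref{thm:upper} runs in time $2^{L^{o(1)}}$. This gives the first assertion.

For the second, a walk of length at most $k$ in fixed dimension is specified by $O(k\log m)$ bits and can be checked in polynomial time. So deciding $\dist(P,s,c)\le k$ lies in \WW{P}; see~\cite{FG06}. If $\FPT=\WW{P}$, this takes time $f(k)\poly(L)$ for some increasing time-constructible function $f$. Let $k(m)$ be the largest $k\le m/2$ with $f(C_dk)\le m$, or $1$ if there is none. In polynomial time we can compute the distance if it is at most $C_dk(m)$. Otherwise we output $C_dm$.
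\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:cube}]
Compute the optimum $t$. The distance is at most $1$ exactly when $s=t$ or $t-s$ is a circuit, and a rank computation decides this. Otherwise the distance is at least $2$, so it suffices to find a monotone path with at most $d$ edges. At a vertex $x\ne t$, consider the smallest face containing $x$ and $t$. Since $t$ is its unique optimum, some edge of this face improves on $x$. As the face is a cube in which $x$ and $t$ are opposite, following that edge lowers the dimension of the smallest common face by one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Put $W=\kappa S_0+1$ and $Z=\kappa+1$. For each $i$ and each $a\in A_i$, create the number $a+W(Z^{i-1}+Z^\kappa)$. Let
\[
S=S_0+W\Bigl(\sum_{i=1}^\kappa Z^{i-1}+\kappa Z^\kappa\Bigr).
\]
The numbers are distinct, positive, and at most $S$. A representation of $S_0$ in $A_1+\dots+A_\kappa$ gives $\kappa$ distinct numbers with sum $S$. Conversely, consider a multiset with sum $S$. Since $S<(\kappa+1)WZ^\kappa$, it has at most $\kappa$ members. Their parts $a$ therefore add up to less than $W$, and no carries occur in base $Z$ among the remaining parts. So the multiset uses each $A_i$ exactly once, and the parts $a$ add up to $S_0$.

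For \WW{1}-hardness we use a standard digit encoding, in the spirit of~\cite{DF95}. We reduce from \textsc{Multicolored Clique}, which is \WW{1}-hard in the number $r\ge2$ of colour classes~\cite{CFK15}. Identify each class with $\{1,\dots,N\}$. Work in base $2N+1$, with one digit for each ordered pair $(i,j)$ of distinct classes.

There is one set for each class $i$. It contains, for each vertex $v$ of that class, the number with digit $v$ in all positions $(i,j)$. There is also one set for each pair $i<j$. It contains, for each edge between a vertex $u$ of class $i$ and a vertex $v$ of class $j$, the number with digit $N-u$ in position $(i,j)$ and digit $N-v$ in position $(j,i)$. All other digits are zero. The target $S_0$ has digit $N$ everywhere.

Only two sets contribute to each position, so there are no carries. Hence the target is attained exactly when the chosen edges join the chosen vertices. This gives $\kappa=r+\binom r2\ge3$ sets, and the first part of the lemma completes the reduction.
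\end{proof}

\end{document}
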